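\documentclass[pre,10pt,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PV}{\mathrm{P}\!\!\int}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact passage time and scaling laws of the stochastic resonance
for multiplicative L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in a periodically modulated double well is driven by a symmetric
$\alpha$-stable white noise of intensity $\sigma|x|^{-\theta}$. For $\alpha=1$ we
obtain the stationary density, the mean first passage time and the static response
in quadratures. These formulas hold for every $\sigma$, for the It\^o and
Stratonovich interpretations and for a general static confining potential. For
$1\le\alpha<2$ and the Stratonovich interpretation we locate the stochastic
resonance of a weak signal of small frequency $\omega_0$. If $-1/2<\theta<0$, the
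optimal intensity obeys the time-scale matching and the peak grows like
$\omega_0^{\theta/[\alpha(1+\theta)]}$; both prefactors are calculated. The matching
fails for every $\theta\ge0$, and for $\theta>0$ the optimal intensity does not even
vanish with $\omega_0$. For the additive Cauchy noise the linear response is solved
at all frequencies and intensities, and the optimal intensity scales like
$\omega_0^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A sum of many independent kicks need not be Gaussian. If the kicks have algebraic
tails, it approaches a L\'evy stable law with an index $0<\alpha<2$, and the
trajectory contains jumps of all sizes. In an inhomogeneous medium the size of the
jumps depends on the position, so the noise in the Langevin equation is
multiplicative. One must then choose between the It\^o interpretation (II) and the
Stratonovich interpretation (SI), which for $\alpha<2$ predict even different tails
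of the distribution \cite{sro10}.

The basic nonlinear problem is the passage between two potential wells. For a weak
noise it is caused by a single jump and takes a time proportional to
$\sigma^{-\alpha}$ \cite{dit,imk}, also in the multiplicative case \cite{pav}.
Analytical results at a finite intensity concern mainly the additive Cauchy noise,
$\alpha=1$, in special potentials. They include stationary densities
\cite{che03,dub07}, correlation times \cite{kha} and the mean residence time in a
cubic potential without an absorbing barrier \cite{dub25}. The first passage is
harder because the particle can jump over the absorbing point, which makes the
boundary condition nonlocal. For the double well it has been treated by simulations
and by a constant-flux approximation \cite{che07}.

A periodic force produces the stochastic resonance, a maximum of the output
amplitude as a function of $\sigma$ \cite{gam}. For L\'evy flights it was found
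numerically \cite{kos,dyb}. Srokowski \cite{sro12} simulated the noise
$\propto|x|^{-\theta}$ with $1.2\le\alpha\le2$. He observed that the peak rises
sharply for $\theta<0$ in SI but not in II, and he related its position to a matching
of the passage time with the period. The closest analytical work known to us is that
of Kuhwald and Pavlyukevich \cite{kuh}. They reduce the weak-noise dynamics to a
two-state chain and optimise a probabilistic measure of synchronisation. General
linear response formulas for jump processes are also available \cite{men}. As far as
we know, the position and height of the amplitude peak have not been derived.

In this paper we treat the system of Ref.~\cite{sro12} analytically. In Sec.~II the
stationary and first passage problems are solved for $\alpha=1$, with the exact
nonlocal boundary condition. In Sec.~III we derive the scaling laws of the resonance
in SI for $1\le\alpha<2$. They depend on a narrow layer at the top of the barrier,
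which a two-state reduction does not resolve.

\section{Probability distributions and mean first passage time}

We consider the equation
\begin{equation}\label{la}
\dot x=ax-bx^3+A_0\cos\omega_0t+|x|^{-\theta}\eta(t),\qquad\theta>-1,
\end{equation}
where the increment of the noise over a time $t$ has the characteristic function
$\exp(-t\sigma^\alpha|k|^\alpha)$. We measure $x$ in units of $x_m=\sqrt{a/b}$, $t$
in units of $1/a$, $A_0$ in units of $ax_m$ and $\sigma$ in units of
$a^{1/\alpha}x_m^{1+\theta}$. Then $a=b=1$. Let
\begin{equation}
\lambda=1+\theta,\qquad\beta=\theta/\lambda,\qquad m=2/\lambda .
\end{equation}
As in the simulations of Ref.~\cite{sro12}, SI means that variables are changed by
the ordinary rules (the Marcus integral). For $y=|x|^\lambda\,\mathrm{sgn}\,x$ the
noise is then additive,
\begin{equation}\label{las}
\dot y=f(y)+\lambda A_0|y|^\beta\cos\omega_0t+\lambda\eta(t),\qquad
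f(y)=\lambda y(1-|y|^m).
\end{equation}

In the rest of this section $\alpha=1$ and $A_0=0$. In both interpretations the
backward operator is
\begin{equation}\label{gen}
{\cal L}=f(u)\,\partial_u-g(u)\,H\partial_u,\qquad
Hw(u)=\frac1\pi\PV\frac{w(v)\,dv}{u-v}.
\end{equation}
For II, $u=x$, $f=x-x^3$ and $g=\sigma|x|^{-\theta}$. For SI, $u=y$, $f$ is given by
Eq.~(\ref{las}) and $g=\lambda\sigma$. We combine the force and the noise into
\begin{equation}
f(u)+ig(u)=r(u)\,e^{i\pi\xi(u)},\qquad r>0,\quad 0<\xi<1 .
\end{equation}
The derivations use only the following properties. The function $\xi$ is H\"older
continuous, $\xi-\Theta$ decays like a power at infinity ($\Theta$ is the unit step),
and $1/r$ is integrable. Apart from the power singularity at the origin in II, $f$
and $g>0$ are locally H\"older continuous and $1/r$ is bounded. The results therefore
hold for any potential and noise profile of this kind.

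We use Carleman's method for singular integral equations \cite{mus}. For $\im z>0$
let ${\cal C}w(z)=\pi^{-1}\int w(v)\,dv/(v-z)$. Its value on the real axis is
$({\cal C}w)_+=-Hw+iw$.

Let $p$ be a stationary density for which $q=gp$ is integrable. The current $J=fp+Hq$
is constant, and it must vanish. Otherwise $|Hq|<|J|$ outside a set of finite measure,
and $fp$ would have the same sign at both infinities. For $Q={\cal C}q$ the condition
$J=0$ reads
\begin{equation}\label{rh}
Q_+=(f+ig)\,p .
\end{equation}
Since $\im Q>0$, the function $\arg Q$ is bounded and harmonic. It is fixed by its
boundary value $\pi\xi$, and so
\begin{equation}\label{Q}
Q(z)=-\frac{\langle g\rangle}{\pi z}\exp\int\frac{\xi(v)-\Theta(v)}{v-z}\,dv .
\end{equation}
Conversely, this function is continuous up to the axis and is $O(1/z)$ at infinity.
It is thus the transform ${\cal C}$ of its imaginary part, and it solves
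Eq.~(\ref{rh}). Taking the modulus, we obtain
\begin{equation}\label{pst}
p(u)=\frac{\langle g\rangle}{\pi|u|\,r(u)}\exp\PV\frac{\xi(v)-\Theta(v)}{v-u}\,dv ,
\end{equation}
with $\langle g\rangle$ fixed by normalisation. The exponential tends to 1 at
infinity, so the density of $x$ falls like $x^{-4}$ in II and like $|x|^{-4-\theta}$
in SI. Equation (\ref{Q}) is a counterpart of the formula that expresses the
stationary density of an obliquely reflected planar Brownian motion through the
reflection angle \cite{bur}.

Now let the whole half-line $u\le u_a$ absorb, with $0<g(u_a)<\infty$. The mean
passage time satisfies ${\cal L}T=-1$ for $u>u_a$ and $T=0$ for $u\le u_a$. Hence
$X={\cal C}T'$ must be real on the absorbing half-line, and
\begin{equation}\label{rh2}
\im[(f+ig)X_+]=-1\qquad(u>u_a).
\end{equation}
Define
\begin{equation}
Y(z)=\exp\int_{u_a}^\infty\frac{\xi(v)-1}{v-z}\,dv,\qquad
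\mu(u)=\frac1{r(u)}\exp\PV_{u_a}^\infty\frac{\xi(v)-1}{v-u}\,dv ,
\end{equation}
and put $\mu=0$ for $u\le u_a$. For $u>u_a$ we have $Y_+=-(f+ig)\mu$. The function
$X={\cal C}\mu/Y$ therefore satisfies Eq.~(\ref{rh2}), and it is real for $u<u_a$. It
vanishes at infinity, and its only singularities are integrable powers:
$|z-u_a|^{\xi(u_a)-1}$ and, in II with $\theta<0$, $|z|^\theta$. Consequently
$X={\cal C}(\im X_+)$, and we may take $T'=\im X_+$. Explicitly,
\begin{equation}\label{T}
T(u_0)=\int_{u_a}^{u_0}\left[\frac{g(u)}{\pi\mu(u)}
\PV_{u_a}^\infty\frac{\mu(v)\,dv}{v-u}-f(u)\right]\frac{du}{f(u)^2+g(u)^2}.
\end{equation}
This solution is continuous and bounded. Comparison of the $1/z$ terms of
${\cal C}T'$ and ${\cal C}\mu/Y$ gives $T(\infty)=\int\mu\,du$.

Boundedness identifies it with the mean of the absorption time $t_a$. Dynkin's formula
gives $T(u_0)=\langle t'\rangle+\langle T(u(t'))\rangle$ with $t'=\min(t,t_a)$. Thus
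$\langle t_a\rangle$ is finite, and the last term disappears for $t\to\infty$. The
singular point of II needs no extra condition. It is never reached, because
$-\ln|x|$ diverges there while ${\cal L}(-\ln|x|)=x^2-1$ stays bounded.

Equation (\ref{T}) is the Cauchy analogue of Pontryagin's formula for diffusion. The
passage time between the minima, $T_p$, corresponds to $u_a=-1$ and $u_0=1$. The ratio
$f/g=|x|^\theta(x-x^3)/\sigma$ and the measure $du/g=|x|^\theta dx/\sigma$ are the same
in II and SI. The two interpretations thus differ only in the coordinate, $x$ or $y$,
in which the kernel $dv/(v-u)$ is taken.

\section{Stochastic resonance}

Following Ref.~\cite{sro12}, we measure the response by the coefficient $\bar x$ of
$\cos\omega_0t$ in the asymptotic $\langle x(t)\rangle$. The position and height of the
maximum of $\bar x(\sigma)$ are denoted by $\sigma_r$ and $\bar x_r$. The limit
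$A_0\to0$ is always taken first, so that
\begin{equation}
\bar x=A_0\,\re\chi(i\omega_0),
\end{equation}
where $\chi(s)$ is the Laplace transform of the linear response function. The matching
hypothesis states that $\omega_0T_p(\sigma_r)\sim1$.

For $\alpha=1$ the static response follows from Eq.~(\ref{Q}). A constant force $A_0$
changes $f$ by $A_0h$, with $h=1$ in II and $h=\lambda|y|^\beta$ in SI. It changes $\xi$
by $-A_0\nu$, where $\nu=gh/(\pi r^2)$, and $Q$ by $-\pi A_0Q\,{\cal C}\nu$. The change
of $q$ is then $\pi A_0(qH\nu+\nu Hq)$, up to a multiple of $q$ which does not affect
$\langle x\rangle$. With $\psi=x/g$ we get
\begin{equation}\label{chi0}
\chi(0)=\iint q(u)\,\nu(v)\,\frac{\psi(u)-\psi(v)}{u-v}\,du\,dv .
\end{equation}
In II with $\theta<0$ the difference quotient is at most $2|u|^\theta/\sigma$, so
$\chi(0)\le2\int\nu\,dx$. This integral equals
$\pi^{-1}\int\lambda\sigma\,dy/[\lambda^2\sigma^2+f(y)^2]$, with $f$ from
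Eq.~(\ref{las}). Since $f$ has only simple zeros and grows faster than linearly, the
static response is bounded uniformly in $\sigma$.

SI behaves differently. From now on we consider Eq.~(\ref{las}) with $1\le\alpha<2$,
and write
\begin{equation}
\delta=\lambda\sigma,\quad\epsilon=\delta^\alpha,\quad
\D n(y)=c\,\PV\frac{n(y+z)-n(y)}{|z|^{1+\alpha}}\,dz,\quad
c=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}2 .
\end{equation}
First-order perturbation theory gives
\begin{equation}\label{chi}
\chi(s)=\lambda\int|y|^\beta p(y)k_s(y)\,dy,\qquad
k_s(y)=\int_0^\infty e^{-st}\,\partial_y\langle x(t)\rangle_y\,dt .
\end{equation}
Here $p$ is the stationary density and $\langle\cdot\rangle_y$ refers to the unperturbed
motion started at $y$. The factor $|y|^\beta$ is integrable at the origin only if
$\theta>-1/2$, which we assume. Then $|\beta|<1$.

We shall show that when $\sigma$ and $s$ tend to zero in any ratio, with $\re s\ge0$,
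\begin{equation}\label{main}
\chi(s)=\frac12+\frac{\gamma}{\gamma+s}\left[\frac{\alpha\lambda}2+K\sigma^\beta\right]
+o(\sigma^\beta)+O(|s|),
\end{equation}
where
\begin{equation}\label{K}
\gamma=\frac{2c}{\alpha}(\lambda\sigma)^\alpha,\qquad
K=\frac{\alpha\,\lambda^\beta}{(\alpha\lambda)^{\beta/\alpha}}\,
\frac{\Gamma(1-\beta/\alpha)}{\Gamma(1-\beta)\cos(\pi\beta/2)}>0 .
\end{equation}
The quantity $\gamma/2$ is the known weak-noise hopping rate \cite{imk}, so the matching
hypothesis means $\gamma\sim\omega_0$. The term $1/2$ describes the motion inside a well.
The term $\alpha\lambda/2$ comes from the modulation of the hopping rate by the
displacement of the wells. The term $K\sigma^\beta$ comes from the layer $|y|\sim\delta$
at the barrier top. To locate the global maximum we shall also need the bounds
\begin{align}
\chi(0)&\le C\sigma^{-2\alpha/(\alpha\lambda+2)}&&(\sigma\ge\sigma_0),\label{large}\\
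|\chi(i\omega_0)|&\le C(1+\sigma^{\alpha+\beta}/\omega_0)
&&(\theta<0;\ \sigma\text{ and }\omega_0\text{ small}).\label{small}
\end{align}
Here $\sigma_0$ is a small fixed number, and $C$ denotes constants independent of
$\sigma$ and $s$.

The derivation starts from the fact that two trajectories driven by the same noise never
cross. Hence $\partial_y\langle x(t)\rangle_y\ge0$, and
\begin{equation}\label{dom}
|k_s|\le k_0,\qquad|\chi(s)|\le\chi(0).
\end{equation}
The inverse of the map $y\to y(t)$ is, in law, the motion under the force $-f$.
Therefore $\partial_y\langle x(t)\rangle_y$ is the density of particles that start with
the density $x'=dx/dy=|y|^{-\beta}/\lambda$, move in the inverted potential and are
removed at infinity. This is Siegmund's duality \cite{sie}. The even functions $p$ and
$k_s$ satisfy
\begin{equation}\label{eqs}
(fp)'-\epsilon\D p=0,\qquad-(fk_s)'-\epsilon\D k_s+sk_s=x' .
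\end{equation}
These equations are elliptic, and we use their standard interior regularity: bounded
solutions obey H\"older estimates, and they are classical where the source is H\"older
continuous. For $\alpha>1$ the drift is a lower-order term; for $\alpha=1$ see
Ref.~\cite{sil}. The solutions are locally bounded, since the singularity of $x'$ has an
exponent $\beta<1\le\alpha$.

Our pointwise estimates follow from one inequality, a weighted version of the nonlinear
maximum principle of Ref.~\cite{con}. Let $I$ be a bounded interval and $d(y)$ the
distance to its ends. Let the weight $W>0$ diverge at the ends, with
$|W''(v)|\le CW(y)/d(y)^2$ for $|v-y|\le d(y)/2$. Suppose that $n$ is bounded on $I$,
that $\|n\|=\int_{-\infty}^\infty|n|\,dy$ is finite, and that
$(Fn)'-\epsilon\D n+sn=S$ in $I$, with $F$ real. Put $M=\max_I|n|/W$. Then for any $B>0$,
at the point of the maximum,
\begin{equation}\label{mp}
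M\left[(FW)'+B\epsilon d^{-\alpha}W\right]\le|S|+C_B\,\epsilon\|n\|\,d^{-1-\alpha}.
\end{equation}
To prove this, multiply $n$ by a phase so that $n=MW$ at that point. Then $\re n$ touches
$MW$ from below, so $\re(Fn)'=M(FW)'$ and $\re(sn)\ge0$ there. Splitting the integral
$\D n$ at $|z|=\varrho\le d/2$ gives
\[
\re\D n\le CMW\varrho^{2-\alpha}d^{-2}+c\|n\|\varrho^{-1-\alpha}
-(2c/\alpha)MW\varrho^{-\alpha}.
\]
A sufficiently small fixed ratio $\varrho/d$ yields Eq.~(\ref{mp}).

Two consequences will be used repeatedly. Let $I$ have the centre $y_0$ and half-length
$l$, and take $W=[1-(y-y_0)^2/l^2]^{-1-\alpha}$. If $F(y_0)=0$ and $F'\ge1/C$ on $I$,
then $(FW)'\ge W/C$ and
\begin{equation}\label{loc}
|n|\le C\Big(\sup_I|S|+\epsilon l^{-1-\alpha}\|n\|\Big)\qquad\text{for }|y-y_0|\le l/2 .
\end{equation}
The same bound holds for any sign of $F'$ if $|F|\le Cl$, $|F'|\le C$ and $l$ is
comparable with $\delta$. In that case $|(FW)'|\le CWl/d$, which the term with a large
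$B$ absorbs because $\alpha\ge1$.

We first estimate $p$. Take $I=(-1,1)$, $F=f$ and $W=(1-y^2)^{-1-\alpha}$. With
$|y|=e^{-L}$,
\[
\frac{(fW)'}{W}=\lambda(1-|y|^m)
\left[\coth L-\frac m{e^{mL}-1}+\frac{2\alpha y^2}{1-y^2}\right].
\]
This is positive, since $\coth L>1/L>m/(e^{mL}-1)$. It tends to $\lambda$ at $y=0$ and to
$2\alpha$ at $|y|=1$, so it is bounded away from zero. Equation (\ref{mp}) gives
\begin{equation}\label{pb}
p(y)\le C\epsilon(1-y^2)^{-1-\alpha}\qquad(|y|<1).
\end{equation}
For $y>1$ we use $\langle f\varphi'+\epsilon\D\varphi\rangle=0$ with a smooth step
$\varphi$ that rises between $1+l/2$ and $1+3l$. Since $f\le-2(y-1)$ and
$|\D\varphi|\le Cl^{-\alpha}$, the interval $[1+l,1+2l]$ has probability at most
$C\epsilon l^{-\alpha}$. Summing over dyadic $l$ and using Eq.~(\ref{pb}), we find
\begin{equation}\label{conc}
\big\langle\min\big(1,\big||y|-1\big|\big)\big\rangle\le C\delta_1,\qquad
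\delta_1=\delta\ln(1/\delta).
\end{equation}

Next we estimate $k_s$. Let $\Lambda$ be smooth and even, equal to 1 on $[-2,2]$, with
$\Lambda'<0$ for $y>2$ and $\Lambda\propto|y|^{-m}=x^{-2}$ at large $|y|$. The function
$\D\Lambda$ is bounded, and it is strictly negative in a neighbourhood of $[-2,2]$. The
function $-f\Lambda'$ is nonpositive, and outside that neighbourhood it lies below a
negative constant. Thus $-f\Lambda'+\epsilon\D\Lambda\le-\epsilon/C$ for small
$\epsilon$, and the mean lifetime in the inverted potential is at most
$C\Lambda/\epsilon$. Integration over the initial density gives
\begin{equation}\label{norm}
e_s:=\epsilon\|k_s\|\le\epsilon\|k_0\|\le C .
\end{equation}
Now take $F=-f$ and the weight
\[
W=\frac{x-1+e_s(1-y^{-\alpha})}{-f(y)},\qquad(FW)'=x'+\alpha e_sy^{-1-\alpha},
\]
which is smooth and positive for $y>0$. On $I=(0,y_*)$ we add to it
$e_s(y_*-y)^{-1-\alpha}$. Since $F\ge0$ and $F'\ge2$ for $y\ge1$, the bracket in
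Eq.~(\ref{mp}) then exceeds $x'+e_sd^{-1-\alpha}/2$ for large $y_*$. Hence $M\le C$, and
the limit $y_*\to\infty$ yields
\begin{equation}\label{kb}
|k_s|\le C\big(|y|^{-1}+e_s|y|^{-1-\alpha}\big)\quad(|y|\le1),\qquad
|k_s|\le C|y|^{-\beta-m}\quad(|y|\ge1).
\end{equation}
The tail is integrable because $\beta+m=2-\beta>1$. If $\theta\le0$, the source $x'$ is
bounded near the origin, and Eq.~(\ref{loc}) with $l=2\delta$ adds
\begin{equation}\label{kc}
|k_s|\le C(1+\|k_s\|/\delta)\qquad(|y|\le\delta).
\end{equation}

We can now calculate $N_s=\int k_s\,dy$. Integration of the second equation (\ref{eqs})
from 0 to $y$ gives
\begin{equation}
-fk_s-\frac{c\epsilon}{\alpha}\PV k_s(v)\frac{\mathrm{sgn}(v-y)}{|v-y|^\alpha}\,dv
=x-s\int_0^yk_s\,dv .
\end{equation}
We average this over $y$ with a smooth window of width $\delta$ centred at 1. The first
term is $O(\delta)$, and the right side is $1-sN_s/2+O(\delta+|s|)$. The averaged kernel
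is bounded by $C(|v-1|+\delta)^{-\alpha}$, so the region $|v|>1/4$ contributes
$O(\delta_1)$ to the second term. The region $|v|<1/4$ contributes
$\gamma N_s/2+O(\delta_1)$, because Eqs.~(\ref{norm}) and (\ref{kb}) imply
\begin{equation}\label{mom}
\epsilon\int_{|v|<1/4}(|v|+\delta)\,k_0\,dv\le C\delta_1 .
\end{equation}
Therefore
\begin{equation}\label{N}
(\gamma+s)N_s=2+O(\delta_1+|s|).
\end{equation}

Consider the contribution of the wells to Eq.~(\ref{chi}). The function
\[
k^*(y)=\frac{x-1+(\gamma N_s/2)(1-y^{-\alpha})}{-f(y)}
\]
is smooth at $y=1$ and solves $-(fk^*)'=x'+c\epsilon N_sy^{-1-\alpha}$. Put
$n=k_s\mathbf 1_{|y|>1/4}-k^*\mathbf 1_{1/2<y<2}$, so that $\|n\|\le C$. By
Eq.~(\ref{mom}), the jumps from $|v|<1/4$ act near $y=1$ as a source
$c\epsilon N_sy^{-1-\alpha}+O(\delta_1)$. Hence $-(fn)'-\epsilon\D n=O(\delta_1+|s|)$ in a
small fixed interval around 1. Since $-f'(1)=2$, Eq.~(\ref{loc}) shows that
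$k_s=k^*+O(\delta_1+|s|)$ near the well. Moreover, $|y|^\beta k_s$ is bounded for
$|y|>1/2$. By Eqs.~(\ref{conc}) and (\ref{N}), that region contributes
\begin{equation}\label{well}
\lambda k^*(1)+O(\delta_1+|s|)
=\frac12+\frac{\alpha\lambda}2\,\frac\gamma{\gamma+s}+O(\delta_1+|s|).
\end{equation}

At the barrier top we put $n=(p-c\epsilon/\lambda)\mathbf 1_{|y|<1/2}$, so that
$\|n\|\le C\epsilon$. By Eq.~(\ref{conc}), the jumps from $|v|>1/2$ supply a source
$c\epsilon[1+O(l+\delta_1)]$ for $|y|<l$. There $f'/\lambda=1+O(l^m)$, and so
$(fn)'-\epsilon\D n=\epsilon\,O(l+l^m+\delta_1)$. We apply Eq.~(\ref{loc}) with a small
$l$, let $\delta\to0$ and then $l\to0$. It follows that
\begin{equation}\label{p0}
\lambda p(y)/(c\epsilon)\to1\qquad(y\to0,\ \delta\to0).
\end{equation}
In the variable $z=y/\delta$, the measures $\epsilon k_s\,dy$ have a bounded total
variation. By Eq.~(\ref{kb}) their density is at most $C|z|^{-1-\alpha}$ for
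$|z|\le1/\delta$, and the remaining mass is $O(\epsilon)$. Every sequence with
$\delta,s\to0$ therefore has a weakly convergent subsequence without loss of mass. By
Eq.~(\ref{eqs}) the limit solves $\lambda(zn)'+\D n=0$. The Fourier transform shows that
it is a multiple of the stable law with the characteristic function
$\exp[-|k|^\alpha/(\alpha\lambda)]$. For that law the standard formula for fractional
moments reads
\[
\langle|z|^\beta\rangle=(\alpha\lambda)^{-\beta/\alpha}
\frac{\Gamma(1-\beta/\alpha)}{\Gamma(1-\beta)\cos(\pi\beta/2)} .
\]
The weight $|z|^\beta$ is uniformly integrable: at large $|z|$ because $\beta<\alpha$,
and at the origin, if $\beta<0$, by Eq.~(\ref{kc}). In view of Eqs.~(\ref{pb}),
(\ref{N}) and (\ref{p0}), the region $|y|<1/2$ contributes
\begin{equation}\label{top}
\delta^\beta\left[c\epsilon N_s\langle|z|^\beta\rangle+o(1)\right]
=K\sigma^\beta\frac\gamma{\gamma+s}+o(\sigma^\beta).
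\end{equation}
Since $\delta_1=o(\sigma^\beta)$, the sum of Eqs.~(\ref{well}) and (\ref{top}) is
Eq.~(\ref{main}).

To obtain Eq.~(\ref{small}) we show that $\|k_s\|\le C[\,|N_s|+\ln(1/\delta)]$ for small
$\delta$ and $s$. Suppose that the ratio of $\|k_s\|$ to the bracket diverges along a
sequence $\delta,s\to0$. The functions $\delta k_s(\delta z)/\|k_s\|$ have unit norm. By
Eqs.~(\ref{kb}) and (\ref{kc}) they are uniformly bounded and lose no mass at infinity.
The H\"older estimates then give a subsequence that converges in norm. Its limit is a
multiple of the stable density with norm 1 and integral 0, which is impossible. Now
Eqs.~(\ref{pb}), (\ref{kb}) and (\ref{kc}) give
$|\chi|\le C+C\epsilon\delta^\beta(\|k_s\|+\delta)$. Equation (\ref{small}) follows,
because $|N_{i\omega_0}|\le C/\omega_0$ and $\alpha+\beta>0$.

To obtain Eq.~(\ref{large}) we rescale $x$ by
$L=(\sigma/\sigma_0)^{\alpha/(\alpha\lambda+2)}$ and $t$ by $L^{-2}$. Then $L^2\chi(0)$ is
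the static response for the fixed intensity $\sigma_0$ and the force
$\lambda y(L^{-2}-|y|^m)$. We need to bound it uniformly in $L\ge1$. The proof of
Eq.~(\ref{norm}) is unchanged. In the proof of Eq.~(\ref{kb}), $(FW)'$ acquires a term
$O(W)$. It is absorbed by $x'$ at large $y$, and by the term with a large $B$ elsewhere.
Finally, $\delta$ is now a constant, so Eq.~(\ref{loc}) with $l=2$ bounds $p$ on
$[-1,1]$, and also $k_0$ if $\theta\le0$. These bounds make the integral (\ref{chi})
uniformly finite.

We now locate the resonance for $\omega_0\to0$. There are three regimes.

(i) Let $-1/2<\theta<0$, and put $\Omega=\gamma/\omega_0$. By Eq.~(\ref{main}),
$\omega_0^{-\beta/\alpha}\re\chi(i\omega_0)$ converges to a positive multiple of
$\Omega^{2+\beta/\alpha}/(1+\Omega^2)$, uniformly on compact ranges of $\Omega>0$. For
small $\Omega$ it is at most $C\Omega^{1+\beta/\alpha}+o(1)$, by Eq.~(\ref{small}). For
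large $\Omega$ it is at most $C\Omega^{\beta/\alpha}+o(1)$, by Eqs.~(\ref{main}),
(\ref{large}) and (\ref{dom}). The global maximum thus converges to the single maximum of
the limit curve:
\begin{equation}\label{neg}
\sigma_r\simeq\frac1\lambda\left[\frac{\alpha\omega_0}{2c}
\sqrt{\frac{2\alpha}{|\beta|}-1}\,\right]^{1/\alpha},\qquad
\frac{\bar x_r}{A_0}\simeq\left(1-\frac{|\beta|}{2\alpha}\right)K\sigma_r^\beta
\propto\omega_0^{\theta/[\alpha(1+\theta)]}.
\end{equation}
The time scales match, and the height diverges like a power of the frequency.

(ii) Let $\theta>0$. By Eq.~(\ref{main}), $\chi(0)$ approaches $(1+\alpha\lambda)/2$ from
above as $\sigma\to0$. By Eq.~(\ref{large}) it is bounded and vanishes as
$\sigma\to\infty$. Hence its values outside some interval
$[\sigma_1,\sigma_2]\subset(0,\infty)$ lie below its supremum by a fixed amount.
Furthermore, $\re\chi(i\omega_0)$ never exceeds $\chi(0)$, and it tends to $\chi(0)$ at
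each fixed $\sigma$. For all small $\omega_0$ we conclude that
\begin{equation}\label{pos}
0<\sigma_1\le\sigma_r\le\sigma_2,\qquad
\frac{\bar x_r}{A_0}\to\sup_\sigma\chi(0),\qquad
\frac{1+\alpha(1+\theta)}2<\sup_\sigma\chi(0)<\infty .
\end{equation}
The peak survives in the static limit, and $\omega_0T_p(\sigma_r)\to0$.

(iii) Let $\theta=0$. Then $K=\alpha$, and Eq.~(\ref{main}) becomes
\begin{equation}\label{add}
\re\chi(i\omega_0)=\frac12+\frac{3\alpha}2\,\frac{\Omega^2}{1+\Omega^2}+o(1).
\end{equation}
The limit curve increases strictly, so no bounded $\Omega$ is optimal. Thus
$\gamma(\sigma_r)/\omega_0\to\infty$, and the matching fails again. The height stays
bounded because $\chi(0)$ is bounded.

For $\alpha=1$ the last regime can be solved at all $\sigma$ and $\omega_0$. Let
$P(v)=v^3+v-\sigma$, and let $\zeta$ be its positive root. The operator $-H\partial_x$ is
the normal derivative of the harmonic extension to the upper half-plane. On
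$\ln(v^2+x^2)$ and $\arctan(x/v)$, with $v>0$, it therefore acts as $\partial_v$. This
gives
\[
{\cal L}\,\tfrac12\ln(v^2+x^2)=1+v^2-x^2-\frac{vP(v)}{v^2+x^2},\qquad
{\cal L}\arctan\frac xv=\frac{xP(v)}{v^2+x^2}-vx .
\]
The stationary average of the first expression vanishes. Setting $v=\zeta$ recovers the
known variance $\langle x^2\rangle=1+\zeta^2$, and then
\[
E(v):=\Big\langle\frac v{v^2+x^2}\Big\rangle=\frac{v+\zeta}{v^2+\zeta v+\zeta^2+1}.
\]
Apply a force $A_0e^{st}$ with $\re s>0$. To first order,
$\langle x\rangle=A_0e^{st}\chi$ and $\langle\arctan(x/v)\rangle=A_0e^{st}\Psi(v)$. The
second expression yields the closed equation
\begin{equation}\label{psi}
s\Psi+P(v)\Psi'=E(v)-v\chi,\qquad\Psi(\infty)=0 .
\end{equation}
Let $v(\tau)$ be the inverse of $\tau=\int_v^\infty dw/P(w)$. It decreases from infinity
to $\zeta$, where $\Psi$ is finite. The left side of Eq.~(\ref{psi}) equals
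$-e^{s\tau}d(e^{-s\tau}\Psi)/d\tau$. After multiplication by $e^{-s\tau}$ its integral
vanishes, whence
\begin{equation}\label{exact}
\chi(s)=\frac{\int_0^\infty e^{-s\tau}E(v(\tau))\,d\tau}
{\int_0^\infty e^{-s\tau}v(\tau)\,d\tau}
=\frac{E(\zeta)+sI_1}{\zeta+sI_2},
\end{equation}
with
\[
I_1=\int_\zeta^\infty e^{-s\tau(v)}\frac{E(v)-E(\zeta)}{P(v)}\,dv,\qquad
I_2=\int_\zeta^\infty e^{-s\tau(v)}\frac{v-\zeta}{P(v)}\,dv .
\]
The second form extends to $s=i\omega_0$ and gives the complete resonance curve. At $s=0$
it equals $2/(1+3\zeta^2)$, which is also the value of Eq.~(\ref{chi0}) calculated by
residues.

When $\sigma,\omega_0\to0$ we have $\zeta\simeq\sigma$, $I_1\to\pi/4$ and $I_2\to\pi/2$.
The imaginary parts of $I_1$ and $I_2$ are $O(\omega_0)$, because
$\tau\le\frac12\ln[1+(v-\zeta)^{-2}]$. Writing
$\chi=\chi(0)-s[\chi(0)I_2-I_1]/(\zeta+sI_2)$, we find
\[
2-\re\chi(i\omega_0)=\left[6\sigma^2+\frac32\,
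\frac{\omega_0^2}{\omega_0^2+4\sigma^2/\pi^2}\right][1+o(1)],
\]
which agrees with Eq.~(\ref{add}) and refines it. The bound $\re\chi\le2/(1+3\zeta^2)$
forces $\sigma_r\to0$, so it remains to minimise the bracket. The result is
\begin{equation}\label{zero}
\sigma_r\simeq\tfrac12\sqrt{\pi\omega_0},\qquad
\bar x_r/A_0=2-3\pi\omega_0+o(\omega_0).
\end{equation}
The matching hypothesis would give $\sigma_r\propto\omega_0$ instead.

\section{Conclusions}

For the Cauchy noise, the force and the jumps enter the backward equation at the same
order and combine into a single phase, $\arg(f+ig)$. This makes the nonlocal first
passage problem solvable. Equations (\ref{pst}), (\ref{T}) and (\ref{chi0}) give the
stationary density, the passage time and the static response in both interpretations,
without a weak-noise assumption and without reference to a special potential.

For $1\le\alpha<2$, the sign of $\theta$ decides the nature of the resonance in SI. If
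$-1/2<\theta<0$, the peak obeys the time-scale matching and grows like a power of the
period, Eq.~(\ref{neg}). The static response of II for $\theta<0$ and $\alpha=1$ stays
bounded, in line with the contrast between the interpretations seen in
Ref.~\cite{sro12}. If $\theta\ge0$, the height is bounded and the matching condition
does not locate the peak. The optimal intensity scales like $\omega_0^{1/2}$ for the
additive Cauchy noise, and it stays away from zero for $\theta>0$. All three regimes
differ from the two-state theory of the additive Gaussian noise, in which the height
grows logarithmically with the period and the matching holds up to a logarithmic factor
\cite{gam}.

These laws concern a weak and slow signal. The simulations of Ref.~\cite{sro12} used a
strong and fast one, so only a qualitative comparison is possible. We have not treated
the passage time in the presence of the modulation, the response at finite frequency in
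II with $\theta\ne0$, or the resonance for $\alpha<1$ or $\theta\le-1/2$.

\end{document}
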